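\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Half}{\mathcal{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gv}{\mathsf{v}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\XB}{X_{\mathrm{Bar}}}
\newcommand{\XG}{X_{\mathrm{ell}}}
\newcommand{\XE}{X_{\mathrm{Eis}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Lg}{Log}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
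\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{On the equality of three analytic formulas\\ for complex Stark units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a number field with exactly one complex place, Stark's conjecture
prescribes the absolute value of a unit but not its argument.
Formulas for the unit itself have been proposed in terms of
multiple elliptic gamma functions, Barnes' multiple gamma functions,
and integrals of Hilbert Eisenstein series.
We prove that, after smoothing, the three constructions agree up to
roots of unity in every degree: all compute one period on a torus bundle
(Theorems \ref{thm:ell}, \ref{thm:Bar} and \ref{thm:Eis}).
In particular, the invariant of Charollois and Darmon is expressed by
a finite product of multiple elliptic gamma values (Theorem \ref{thm:CD}).
\end{abstract}

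\tableofcontents

\section{Introduction}
Let $K$ be a number field of degree $n=r+2\geq 3$ with $r$ real places and
one complex place, the latter given by an embedding $\sigma\colon K\to\C$.
Let $f\colon K\to\Z$ be a \emph{test function}, i.e.\ a function supported
on a lattice and periodic under a lattice.
We assume that $f(0)=0$ and that $f$ has mean zero.
For a subgroup $E$ of finite index in the totally positive units
which preserves $f$, put
\[\zeta(s,f)=\sum_{\lambda\in K_+/E}f(\lambda)N(\lambda)^{-s}.\]
The basic example is
\begin{equation}\label{eq:example}
f=N(\mathfrak{l})\,\one_{z+\mathfrak{lb}}-\one_{z+\mathfrak{b}},
\end{equation}
where $\mathfrak{b}$ is a fractional ideal, $z\notin\mathfrak{b}$, and
$\mathfrak{l}$ is an ideal of prime norm. It gives a smoothed combination
of two partial zeta functions. Stark's conjecture \cite{Stark} predicts
that $\zeta'(0,f)$ is a rational multiple of the logarithm of the absolute
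value of an element, usually a unit, of an abelian extension of $K$.
To generate that extension analytically one also needs the argument.

Three ways of supplying the argument have been proposed. Each leads to an
element of $\C/2\pi i\Q$, that is, to a nonzero complex number up to
roots of unity.
\begin{itemize}
\item The invariant $\XG(f)$ is the logarithm of a product of multiple
elliptic gamma values, indexed by a cycle of linear forms on $K$ (Section 3).
\item The invariant $\XB(f)$ is a sum of logarithms of Barnes' $n$-ple gamma
values over a Shintani domain, corrected by a unit of $K$ which is read off
from the real places (Section 4).
\item If $K$ is quadratic over a totally real field $F$, the invariant
$\XE(f)$ is the integral of an Eisenstein series of weight two over a chain
in a Hilbert modular variety of $F$, bounded by a torus attached to $K$
(Section 5).
\end{itemize}
The first two are defined when $f$ has mean zero along the finitely many
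rational directions used in their construction. For \eqref{eq:example} and
given directions, this excludes only finitely many $\mathfrak{l}$.

Our main result is that any two of these invariants agree whenever both are
defined:
\begin{equation}\label{eq:Main1}
\XG(f)\doteq\XB(f)\doteq\XE(f).
\end{equation}
Here $\doteq$ means equality in $\C/2\pi i\Q$ up to a sign which depends only
on $n$ and on the orientations chosen. The argument also shows that none of
the invariants depends on the auxiliary cycles.

The Eisenstein series of level one corresponds to a function with
$f(0)\ne0$, so it is not covered directly. Our second result treats it.
If $J(\tau)\in\C/\Q$ denotes the level one invariant of $\tau\in K$, then
\begin{equation}\label{eq:Main2}
2(\ell+1)\cdot 2\pi i\,J(\tau)\doteq
\XG\bigl(\one_\Lambda-(\ell+1)\one_{\varpi\Lambda}
+\ell\,\one_{\varpi^2\Lambda}\bigr),
\end{equation}
where $\Lambda=O_F+O_F\tau$ and $\varpi$ is an auxiliary element of norm
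$-\ell$, with $\ell$ prime. Hence $\exp(2\pi iJ(\tau))$ is algebraic
if and only if the elliptic gamma product on the right is.

\bigskip
The approach through Barnes' functions is due to Ren and Sczech \cite{RS}
for cubic fields, building on Shintani \cite{Shintani}. It was extended to
higher degree by Black (see \cite[\S3.4.3]{Morain}). The Eisenstein integral
is due to Charollois and Darmon \cite{CD}. The elliptic gamma construction
is due to Bergeron, Charollois and Garc\'{\i}a \cite{BCG} for cubic fields,
and to Morain \cite{Morain} in general. In the cubic case the limit formula
for the absolute value is proved in \cite{BCG}, and Gray \cite{Gray} proved
exact independence of the base point for all but finitely many smoothing
ideals. The agreement with the numbers of Ren and Sczech was checked
numerically in \cite{BCG}. As far as we know, no two of the three
constructions had been proved to give the same argument. The corresponding
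problem at a finite place, the equality of three formulas for
Brumer--Stark units, was solved by Dasgupta, Honnor and Spie\ss\ \cite{DHS}.

We define all three invariants from scratch, and the theorems refer to these
definitions. The numbers of \cite{BCG} and \cite{CD} are identified with ours
in \ref{subsec:cubic} and \ref{subsec:levelone}. For $n\geq4$ we use the
functions of \cite{Morain}, but with our own rule for signs and boundary
terms, which applies to every cycle. Our $\XB$ is a smoothed form of the
construction of \cite{RS}; we do not discuss the elementary correction terms
needed without smoothing. We neither determine the roots of unity nor prove
algebraicity.

The common value in \eqref{eq:Main1} is a period of an Eisenstein form on a
torus bundle over $\R^r/E$. Such forms, and the trace argument for the
rationality of their periods, are familiar from \cite{Sczech,Nori,BKL}.
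The point here is to choose the form divisible by $d\sigma$. The period can
then be computed from any current whose boundary is the sum of a rational
chain and a multiple of $d\sigma$, and each kind of gamma function supplies
such a current. These currents are singular along rational walls through the
point of evaluation. We move that point along a real coordinate axis, which
is compatible with the units and leaves $\sigma$ unchanged. This is
Yamamoto's device of upper and lower closures \cite{Yamamoto}, also known as
the Colmez perturbation \cite{CDG}. The smoothing is that of
Cassou-Nogu\`es \cite{CN}.

\subsection{Notation}
We write $\ee(x)=\exp(2\pi ix)$. The coordinates of $y$ in
$V=K\otimes\R=\R^r\times\C$ are $y^{(1)},\ldots,y^{(r)}$ and $w=\sigma(y)$.
Linear forms are extended $\C$-linearly to $V_\C$; thus $\ker\sigma$ is a
hyperplane of $V_\C$. The unit vectors of the real axes are
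$u_1,\ldots,u_r$, and $\nu=\partial/\partial\bar{w}\in\ker\sigma$.
We put $u=u_1$, and for a function $g$ we write
\[g(z^\pm)=\lim_{t\to+0}g(z\pm tu).\]

We fix an $E$-stable lattice $L\subset K$ under which $f$ is periodic.
We put $T=V/L$, orient it, and let $\vol$ be its invariant volume form of
mass $1$. For $\xi\in L^*=\mathrm{Hom}(L,\Z)$ we set
\[\hat f(\xi)=\sum_{p\in K/L}f(p)\,\ee(-\xi(p)),\qquad \txi=-2\pi i\xi.\]
By assumption $\hat f(0)=0$. We also fix an integer $a>1$ such that
$(a-1)\,\mathrm{supp}f\subset L$. Then
\begin{equation}\label{eq:a}
\hat f(a\xi)=\hat f(\xi),\qquad \sum_{z\in T[a]}f(y+z)=f(ay),
\end{equation}
and $f$ vanishes on the $a$-torsion subgroup $T[a]$.

A \emph{wall} is the image in $T$ of $p+W$, where $p\in K$ and
$W\subsetneq V$ is a rational subspace.

\section{A period on a torus bundle}
In this section we define the period $P(f)$ and give a criterion for
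computing it (Proposition \ref{prop:eval}).

\subsection{Currents}
We identify a current of dimension $k$ on an oriented $d$-manifold with a
form of degree $d-k$ with distribution coefficients, so that the boundary
$\partial$ is the exterior derivative up to sign. A current of dimension $k$
on $T$ has an expansion $\sum_\xi S_\xi\,\ee(\xi(y))$ with
$S_\xi\in\bigwedge^kV_\C$, and $\partial$ acts on $S_\xi$ as contraction by
$\txi$. The $0$-cycle $\delta_f=\sum_pf(p)[p]$ has coefficients $\hat f(\xi)$.

The group $E$ acts on $B=\R^r$ through translation by $(\log\eps^{(j)})_j$.
We put
\[M=(B\times T)/E,\qquad D=[B/E]\times\delta_f.\]
Thus $M$ is a closed manifold of dimension $2r+2$, and $D$ is an $r$-cycle.
For a compact polyhedral chain $x$ in $B$ and a current $S$ on $T$, we denote
by $x\times S$ the direct image of their product in $M$. We have
$\eps x\times\eps S=x\times S$ and
$\partial(x\times S)=\partial x\times S+(-1)^{\dim x}x\times\partial S$.

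\begin{defn}
A current $S$ on $M$ is \emph{horizontal} if $dw\wedge S=0$ on $B\times T$,
i.e.\ if it is divisible by $dw$. It is \emph{reduced} if its Fourier
coefficient along $T$ at $\xi=0$ vanishes. It is \emph{thin} if it is
supported on the images of finitely many sets
$(\text{compact})\times(\text{wall})$.
\end{defn}

\begin{lem}\label{lem:exact}
A closed, reduced and horizontal current is the boundary of a horizontal
current.
\end{lem}
\begin{proof}
Write $\xi\in L^*\setminus\{0\}$ as $\xi(y)=\mathrm{Tr}(\lambda y)$. Then
$\xi(\nu)=\bar\sigma(\lambda)$. Since $\abs{N(\lambda)}$ is bounded below,
$1/\xi(\nu)$ has polynomial growth. Hence
$S_\xi\mapsto\nu\wedge S_\xi/\txi(\nu)$ defines an operator $h$ on reduced
currents, and $\partial h+h\partial=1$. It commutes with $E$ because $\nu$ is
an eigenvector, and it preserves horizontality because $dw(\nu)=0$.
\end{proof}

The following is the analogue for $K$ of \cite[Lemma 4.3]{Yamamoto}.

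\begin{lem}\label{lem:wall}
Given $z\in K$ and a wall, $z+tu$ lies off the wall for all small $t\neq0$.
\end{lem}
\begin{proof}
Let $\xi=\mathrm{Tr}(\lambda\,\cdot)\ne0$ be a rational form vanishing on
$W$. Then $\xi(p-z+L)$ is discrete, and $\xi(u)=\lambda^{(1)}\ne0$.
\end{proof}

\subsection{Currents attached to vectors}\label{subsec:vectors}
Let $v_1,\ldots,v_k\in V_\C$ be such that each $\abs{\xi(v_i)}$ is bounded
below by a positive constant on the support of $\hat f$. We define the
current
\[\br{v_1,\ldots,v_k}=\sum_{\hat f(\xi)\ne0}\hat f(\xi)\,
\frac{v_1\wedge\cdots\wedge v_k}{\txi(v_1)\cdots\txi(v_k)}\,\ee(\xi(y)).\]
It is alternating, $E$-equivariant, and unchanged if a $v_i$ is rescaled.
Moreover
\begin{equation}\label{eq:bd}
\partial\br{v_1,\ldots,v_k}
=\sum_{i=1}^k(-1)^{i-1}\br{v_1,\ldots,\check v_i,\ldots,v_k},
\qquad \br{\ }=\delta_f.
\end{equation}
If all $v_i$ lie in $\ker\sigma$, then $x\times\br{v_1,\ldots,v_k}$ is
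horizontal. If they lie in $W_\C$ for a rational subspace $W\subsetneq V$,
it is thin. Indeed, the multiplier of $\hat f(\xi)$ then depends only on
$\xi|_W$, so we are convolving $\delta_f$ with a current supported on the
image of $W$.

\begin{defn}
A vector $v\in K^\times$ is \emph{good} if $\hat f(\xi)=0$ whenever
$\xi(v)=0$; equivalently, if $f$ has sum zero on each circle $p+\R v$ in $T$.
\end{defn}

For \eqref{eq:example}, every $v\in\mathfrak{b}\setminus\mathfrak{lb}$ is
good. Let $\theta_v$ denote translation by $v$.

\begin{lem}\label{lem:rational}
Let $v_1,\ldots,v_k$ be good. After rescaling them by positive rational
numbers, there is for each $N\geq1$ a unique $\Q$-valued $L$-periodic test
function $f'$ such that
\[f=\prod_i(1-\theta_{v_i})^Nf',\qquad
\mathrm{supp}\,\hat f'=\mathrm{supp}\,\hat f.\]
The current $\br{v_1,\ldots,v_k}$ is a polyhedral chain with rational
coefficients.
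\end{lem}
\begin{proof}
The function $\hat f$ is periodic modulo $(a-1)L^*$. If we scale $v_i$ so
that $(a-1)v_i$ is primitive in $L$, it follows that $\xi(v_i)\notin\Z$ on
the support of $\hat f$. So $1-\theta_{v_i}$ is invertible on the
finite-dimensional $\Q$-space spanned by the translates of $f$ under
$\sum\Z v_i$. This gives $f'$. The parallelotope $\Pi$ spanned by the $v_i$
has Fourier coefficients
$v_1\wedge\cdots\wedge v_k\prod_i(e^{\txi(v_i)}-1)/\txi(v_i)$.
Taking $N=1$, we get $\br{v_1,\ldots,v_k}=(-1)^k\sum_pf'(p)[p+\Pi]$.
\end{proof}

\subsection{The Eisenstein form}\label{subsec:Eisform}
We shall need this form over a base larger than $B$. Let a group $G$ act on
$L$ with determinant $1$, preserving $f$. Let it also act freely and properly
on a manifold $Y$, with $Y/G$ homotopy equivalent to a finite complex. Put
$M_Y=(Y\times T)/G$, and let $D_Y\subset M_Y$ be given by the support of $f$.

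A \emph{gauge} is a smooth $G$-equivariant family, indexed by $Y$, of
$\R$-linear maps $\gv\colon V^*\to V_\C$ such that $Q(\xi)=\xi(\gv(\xi))$ is
real and positive definite. For $\xi\ne0$, consider the vertical vector field
$p=\gv(\xi)/2\pi iQ(\xi)$ on $Y\times T$. On forms of frequency $\xi$ its Lie
derivative is $\mathcal{L}_p=1+\iota_{dp}$. The operator $\iota_{dp}$ lowers
the degree along $T$, so it is nilpotent. We put
\begin{equation}\label{eq:omega}
\begin{split}
\omega&=\sum_{\xi\ne0}\hat f(\xi)\,\iota_p\mathcal{L}_p^{-1}
\bigl(\ee(\xi(y))\vol\bigr)\\
&=\sum_{\xi\ne0}\hat f(\xi)\,\ee(\xi(y))
\sum_{k=0}^{n-1}(-1)^k\iota_p(\iota_{dp})^k\vol.
\end{split}
\end{equation}
This is a current of degree $n-1$ on $M_Y$. By Cartan's formula,
$d\omega=\sum\hat f(\xi)\ee(\xi(y))\vol$, the Dirac current of $f$.

\begin{prop}\label{prop:omega}
Outside $D_Y$, the current $\omega$ is a smooth closed form with rational
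periods. If the $\xi$-term of \eqref{eq:omega} is multiplied by
$Q(\xi)^{-s}$, the series continues there to an entire function of $s$,
whose value at $s=0$ is $\omega$.
\end{prop}
\begin{proof}
The $k$-th inner term is smooth and homogeneous of degree $-k-1$ in $\xi$.
Consider the contribution of one point $p_0\in\mathrm{supp}f$. Multiplying it
by $(1-\ee(\xi_0(y-p_0)))^N$, where $\xi_0\in L^*$, replaces its coefficients
by their $N$-th differences, which decay faster by $N$ powers of $\xi$.
This proves smoothness and the continuation.

Let $[a]$ be multiplication by $a$ on the fibres. The trace $[a]_*$ acts on
$H^{n-1}(M_Y\setminus D_Y,\Q)$, and $[a]_*\omega=\omega$ by \eqref{eq:a} and
homogeneity. In the exact sequence
\[H^{n-1}(M_Y,\Q)\longrightarrow H^{n-1}(M_Y\setminus D_Y,\Q)
\xrightarrow{\ \mathrm{res}\ }H^0(D_Y,\Q),\]
the eigenvalues of $[a]_*$ on the first group are among $a,\ldots,a^n$, by
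the Leray spectral sequence. So the residue is injective on the subspace
fixed by $[a]_*$. The residue of $\omega$ is $\pm f$, which is rational.
Hence the class of $\omega$ is rational.
\end{proof}

\subsection{The period and its evaluation}
Now take $Y=B$, $G=E$, and any gauge with values in $\ker\sigma$, for example
\[\gv_b(\xi)=\sum_je^{2b_j}\xi(u_j)\,u_j
+e^{-\sum_jb_j}\,\overline{\xi(\nu)}\,\nu.\]
Then $\omega$ is reduced and horizontal. We adjust its sign so that
$\partial\omega=D$.

The $0$-cycle $\sum_{z\in T[a]}[z]-a^n[0]$ defines an $r$-cycle $Z$ in
$M^\circ=M\setminus\mathrm{supp}\,D$. The map $[a]$ kills $Z$ and is an
automorphism of $H_*(M,\Q)$. Therefore $Z=\partial C$ for a rational chain
$C$. By general position we may take $C$ in $M^\circ$. We put
\[P(f)=\frac{2\pi i}{1-a^n}\int_C\omega\ \in\ \C/2\pi i\Q.\]
By Proposition \ref{prop:omega}, this does not depend on $C$.

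\begin{prop}\label{prop:eval}
Let $\beta$ be a reduced current of dimension $n$ on $M$ with the following
properties.
\begin{enumerate}
\item $\partial\beta=\omega'+\rho$, where $\omega'$ is horizontal and $\rho$
is a thin reduced polyhedral chain with rational coefficients such that
$\partial\rho=-D$.
\item Up to a thin current, $\beta$ is a finite sum
$\sum_k[o_k]\times g_k[T]$. Here $o_k\in B$, and $g_k$ is an integrable
function on $T$ which, off finitely many walls, is locally a holomorphic
function of $w$ alone.
\end{enumerate}
Then, with $g=\sum_kg_k$ and with either direction of the limit, we have
\[P(f)\doteq\frac{2\pi i}{1-a^n}
\Biggl(\sum_{z\in T[a]}g(z^\pm)-a^ng(0^\pm)\Biggr).\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:exact}, $\omega-\omega'=\partial\kappa$ with $\kappa$
horizontal. Thus $\omega+\rho=d\beta_1$, where $\beta_1=\pm(\beta+\kappa)$.

Let $Z_t$ be obtained from $Z$ by moving $(b,z)$ to $(b,z+te^{b_1}u)$.
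This motion commutes with $E$. For small $t$ it stays in $M^\circ$, and
$\omega$ vanishes on the cylinder swept out because $dw$ does.
So we may assume $\partial C=Z_t$ with $t\ne0$ small, of either sign.
By Lemma \ref{lem:wall}, $Z_t$ has a tubular neighbourhood $\mathcal{N}$
which avoids $D$, $\rho$, the thin part of $\beta$, and the walls of $g_k$
over $o_k$.

We next replace $Z_t$ by a smooth horizontal form. Near each sheet, centre
the coordinates $y^{(j)},w$ on that sheet. The functions
$x_j=e^{-b_j}y^{(j)}$ and $\abs{w}^2e^{\sum b_j}$ and the form $dw/w$ are
$E$-invariant. Let $\chi$ be a cut-off function of $\abs{w}^2e^{\sum b_j}$,
equal to $1$ near $0$. Put
\[\psi_1=\chi\,\frac{dw}{2\pi iw},\qquad
\Theta_1=-d\chi\wedge\frac{dw}{2\pi iw}=\delta_{w=0}-d\psi_1.\]
Let $\Theta_2=\delta_{x=0}-d\psi_2$ be a smooth bump form in the variables
$x_j$, with $\psi_2$ of small support. Then
\[\delta_{w=0}\wedge\delta_{x=0}-\Theta_1\wedge\Theta_2
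=d(\delta_{w=0}\wedge\psi_2+\psi_1\wedge\Theta_2).\]
Summing over the sheets gives $Z_t-\Theta=\partial\mu$, where $\Theta$ is
smooth and both $\Theta$ and $\mu$ are horizontal with compact support in
$\mathcal{N}$.

Since $H^{r+1}(\mathcal{N})=0$, we have $\omega=d\beta_0$ on $\mathcal{N}$
with $\beta_0$ smooth. The pairs $(\omega,\beta_0)$ and $(\rho,0)$ are
cocycles in the complex of currents computing
$H^{r+1}(M^\circ,\mathcal{N};\C)$, and the second class is rational.
Their sum is cohomologous to $(0,\beta_0-\beta_1)$. Evaluating on $C$,
we obtain
\[\int_C\omega-\int_{Z_t}\beta_0\equiv-(\beta_0-\beta_1,\Theta)\pmod{\Q},\]
where $(\ ,\Theta)$ is the pairing with $\Theta$. Now
$\int_{Z_t}\beta_0-(\beta_0,\Theta)=\mu(\omega)=0$ and $(\kappa,\Theta)=0$,
because in each case both factors are divisible by $dw$. Hence
$\int_C\omega\equiv\pm(\beta,\Theta)$. By Cauchy's formula, the last pairing
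is the sum of the values of the $g_k$ at the points of $Z_t$ over $o_k$,
counted with multiplicity. These values do not change as $t$ tends to $0$.
\end{proof}

\section{Multiple elliptic gamma functions}
Here we define $\XG(f)$ and identify it with the period.

\subsection{Definition of $\XG(f)$}
We consider oriented simplices whose vertices are nonzero $\Q$-linear forms
on $K$. The group $E$ acts freely on these forms. Choose an equivariant map
from them to $B$, and let $[I]$ be the resulting affine simplex in $B$
attached to a simplex $I$.

We call $\Delta=(a_0,\ldots,a_r)$ \emph{regular} if the following holds.
The $a_j$ are independent, their common kernel is spanned by a good vector
$\gamma\in L$, and for $\alpha_j\in K$ with $a_i(\alpha_j)=\delta_{ij}$ none
of the numbers $\tau_j=\sigma(\alpha_j/\gamma)$ is real. We then put
\begin{gather*}
s_j=\sign\im\tau_j,\qquad
s_\Delta=\sign\det(\gamma,s_0\alpha_0,\ldots,s_r\alpha_r),\\
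C_\Delta=\{y\in V\mid s_ja_j(y)>0\ \ (0\leq j\leq r)\},\qquad
\phi(y)=\one_{C_\Delta}(y)\log\bigl(1-\ee(\sigma(y/\gamma))\bigr).
\end{gather*}
Note that $\im\sigma(y/\gamma)>0$ on $C_\Delta$. For $y$ off the walls
$\mathrm{supp}f+\ker a_j$, we define
\begin{equation}\label{eq:G}
\log G_\Delta(y)=\sum_{\lambda\in K/\Z\gamma}f(\lambda)
\bigl(\phi(\lambda-y)+(-1)^n\phi(y-\lambda)\bigr).
\end{equation}
This is locally a holomorphic function of $w$. Cutting the cone into
translates of a parallelotope shows that $G_\Delta(y)$ is a finite product of
integral powers of values of Nishizawa's function \cite{Nishizawa}
\[G_r(x;t_0,\ldots,t_r)=\prod_{k_j\geq0}
\Bigl(1-\ee\bigl(-x+\textstyle\sum(k_j+1)t_j\bigr)\Bigr)
\Bigl(1-\ee\bigl(x+\textstyle\sum k_jt_j\bigr)\Bigr)^{(-1)^r}.\]
At $y=0^\pm$ all the arguments lie in $\sigma(K)$.

\begin{defn}
An \emph{elliptic cycle} is a finite integral combination
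$\Sigma=\sum m_\Delta\Delta$ of regular simplices whose boundary vanishes
modulo $E$, and such that $\sum m_\Delta[\Delta]$ is the fundamental class
of $B/E$. We put
\[\XG(f)=\sum_\Delta m_\Delta s_\Delta\log G_\Delta(0^\pm),\]
with the same direction of the limit in every term.
\end{defn}

To obtain such a cycle, triangulate $B/E$ and attach generic forms to the
vertices equivariantly. Only the goodness of the finitely many vectors
$\gamma$ is a condition on $f$.

\begin{thm}\label{thm:ell}
For every elliptic cycle we have $\XG(f)\doteq P(f)$.
\end{thm}

\subsection{The Fourier expansion}
For a regular simplex, put $e_j=\alpha_j-\tau_j\gamma\in\ker\sigma$.
On the support of $\hat f$ we have
$\abs{\xi(e_j)}\geq\abs{\xi(\gamma)\im\tau_j}\geq\abs{\im\tau_j}$.
So the currents of \ref{subsec:vectors} are defined for these vectors.

\begin{prop}\label{prop:Fourier}
We have
$\br{\gamma,e_0,\ldots,e_r}=-\dfrac{s_\Delta}{2\pi i}\log G_\Delta\cdot[T]$.
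\end{prop}
\begin{proof}
Write $y=x\gamma+\sum x_j\alpha_j$ and
$d=\vol(\gamma,\alpha_0,\ldots,\alpha_r)$. The series
\[\phi(y)=-\sum_{k\geq1}\frac{\ee(kx)}{k}
\prod_j\one_{s_jx_j>0}\,\ee(k\tau_jx_j)\]
converges in $L^1(V/\Z\gamma)$. The Fourier coefficient of
$\sum f(\lambda)\phi(\lambda-y)$ at $\xi$ is
$\hat f(\xi)\int_{V/\Z\gamma}\phi(y)\ee(\xi(y))\abs{\vol}$.
The integral over $x$ selects $k=-\xi(\gamma)$. Then
$k\tau_j+\xi(\alpha_j)=\xi(e_j)$, and the integral over $x_j$ is
$s_j/\txi(e_j)$. So the coefficient is
\[-2\pi i\,s_\Delta\,\hat f(\xi)\,
\frac{d}{\txi(\gamma)\txi(e_0)\cdots\txi(e_r)}\]
if $\xi(\gamma)<0$, and is zero otherwise. The second half of \eqref{eq:G}
gives the same expression for $\xi(\gamma)>0$. Finally, $\hat f(\xi)=0$ if
$\xi(\gamma)=0$, and $\vol(\gamma,e_0,\ldots,e_r)=d$.
\end{proof}

\subsection{The cubic case}\label{subsec:cubic}
Before the general argument we look at $n=3$, where the current $\beta$ has
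only three terms. Let $\eps$ generate $E$, and take
$\Sigma=\Delta=(a_0,a_1)$ with $a_1=\eps a_0$. For a point $o\in B$ put
\[\beta=[o]\times\br{\gamma,e_0,e_1}-[o,a_0]\times\br{\gamma,e_1}
+[o,a_1]\times\br{\gamma,e_0}.\]
Modulo horizontal currents, its boundary is
\[\rho=[a_0,a_1]\times\br{\gamma}+[a_1]\times\br{\gamma,e_0}
-[a_0]\times\br{\gamma,e_1}.\]
The vectors $e_1$ and $\eps^{-1}e_0$ span the same line
$\ker a_0\cap\ker\sigma$. Hence the last two terms add up to
$[a_0]\times\br{\eps^{-1}\gamma,\gamma}$, by \eqref{eq:bd} applied to
$\br{\eps^{-1}\gamma,\gamma,e_1}=0$. The irrational vectors have disappeared,
so $\rho$ is a rational chain.

In the notation of \cite[\S2.2]{BCG}, take $(a_0,a_1)=(a,b)$ and
\[f=\mathrm{N}(\mathfrak{a})\one_{L-h}-\one_{\mathfrak{a}^{-1}L-h}.\]
There $h\in\Q\gamma$ and
$\mathfrak{a}^{-1}L=L+\Z\gamma/\mathrm{N}(\mathfrak{a})$, so $\gamma$ is good.
The numbers $a_0(u)$ and $a_1(u)$ have the same sign. If we take the limit
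from the side where both forms are positive, the two cones in \eqref{eq:G}
become $\{a_0\leq0,\,a_1>0\}$ and $\{a_0>0,\,a_1\leq0\}$. Thus the limit of
$G_\Delta$ is exactly the number $\mathbf{\Gamma}_{\mathfrak{a},h}(L)$
defined there.

\subsection{The proof of Theorem \ref{thm:ell}}
Fix $o\in B$. For a face $I$ of $\Delta$, possibly empty, let $\abs{I}$ be
its number of vertices, $J$ the complementary face, and $\sign(I,J)$ the sign
of $(I,J)$ relative to $\Delta$. Let $e_J$ be the list of the $e_j$ with
$a_j\in J$. We put
\[\beta_\Delta=\sum_I(-1)^{\abs{I}}\sign(I,J)\,[o,I]\times\br{\gamma,e_J},
\qquad\beta=\sum_\Delta m_\Delta\beta_\Delta.\]
The vectors $\gamma,e_J$ form a basis of the complexification of the rational
subspace $W_I=\bigcap_{a_i\in I}\ker a_i$. So the terms with $I\ne\emptyset$
are thin, and condition 2 of Proposition \ref{prop:eval} follows from
Proposition \ref{prop:Fourier}.

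In $\partial\beta_\Delta$, deleting a vertex $a_i$ from $I=(a_i,I')$ cancels
against deleting $e_i$ in the term of $I'$. What remains is
\[\partial\beta_\Delta=\sum_I\sign(I,J)\,[o,I]\times\br{e_J}
+\sum_{I\ne\emptyset}(-1)^{\abs{I}}\sign(I,J)\,[I]\times\br{\gamma,e_J}.\]
The first sum is horizontal. Let $\rho$ be the total of the second sums,
weighted by the $m_\Delta$. It is thin and reduced.

Let $m(I,J)$ be the coefficient of the oriented simplex $(I,J)$ in the
infinite cycle $\sum_{\eps\in E}\eps\Sigma$. For nonempty $I$, define the
finite sums
\[R(I)=\sum_Jm(I,J)\br{\gamma,e_J},\qquad S(I)=\sum_Jm(I,J)\br{e_J},\]
where $\gamma$ and $e_J$ are those of $(I,J)$. Collecting translates, we have
\begin{equation}\label{eq:rho}
\rho=\sum_{I\bmod E}(-1)^{\abs{I}}\,[I]\times R(I).
\end{equation}
The next lemma is a variant of Lawrence's formula \cite{Lawrence}, which
writes the volume of a polytope as a sum over its vertices.

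\begin{lem}
If $1\leq\abs{I}\leq r$, then $S(I)=0$ and
\begin{equation}\label{eq:dR}
\partial R(I)=-\sum_{a'}R(I,a'),
\end{equation}
where $a'$ runs through the forms. For every nonempty $I$, the current $R(I)$
is an integral combination of currents $\br{\gamma_1,\ldots,\gamma_k}$ with
good $\gamma_i$.
\end{lem}
\begin{proof}
We use descending induction on $\abs{I}$. If $\abs{I}=r+1$, then $R(I)$ is a
multiple of $\br{\gamma}$.

Let $\abs{I}\leq r$. By \eqref{eq:bd}, $\partial S(I)=\sum_{a'}S(I,a')$.
This vanishes, because $\Sigma$ is a cycle if $\abs{I}=r$, and by induction
otherwise. The Fourier coefficients of $S(I)$ lie in the top exterior power
of $W_{I,\C}\cap\ker\sigma$. If $\hat f(\xi)\ne0$, then $\xi$ is nonzero on
this space, so contraction by $\xi$ is injective on its top exterior power.
Hence $S(I)=0$, and \eqref{eq:dR} follows from \eqref{eq:bd}.

The coefficients of $R(I)$ lie in the top exterior power of $W_{I,\C}$.
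Take a good vector $\gamma_0\in W_I$, for instance the vector $\gamma$ of a
simplex containing $I$. Then $\gamma_0\wedge R(I)_\xi=0$, which gives
\[R(I)_\xi=\frac{\gamma_0}{\txi(\gamma_0)}\wedge(\partial R(I))_\xi.\]
This operation turns $\br{\gamma_1,\ldots,\gamma_k}$ into
$\br{\gamma_0,\gamma_1,\ldots,\gamma_k}$. So the last claim follows from
\eqref{eq:dR} and induction.
\end{proof}

By this lemma and Lemma \ref{lem:rational}, $\rho$ is a rational polyhedral
chain. In the boundary of \eqref{eq:rho}, each term $[I]\times R(I,a')$ occurs
with sign $-1$ from $\partial[I,a']$ and with sign $+1$ from \eqref{eq:dR}.
The remaining terms give
$\partial\rho=-\sum m_\Delta[\Delta]\times\delta_f=-D$.

Thus Proposition \ref{prop:eval} applies with
$g=-(2\pi i)^{-1}\sum m_\Delta s_\Delta\log G_\Delta$. The Fourier
coefficients of $g$ are $\hat f(\xi)$ times a homogeneous function of degree
$-n$. Hence $\sum_{z\in T[a]}g(y+z)=g(ay)$ by \eqref{eq:a}, and we conclude
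that $P(f)\doteq2\pi i\,g(0^\pm)$. \qed

\section{Barnes' multiple gamma functions}
We now treat $\XB(f)$. The function $\log\sigma$ is neither single-valued nor
$E$-invariant. The first defect will produce the chain $\rho$, and the second
the correcting unit.

\subsection{Zeta functions of cones}
In this section a \emph{simplex} is an oriented tuple $c=(v_1,\ldots,v_k)$,
$k\geq1$, of totally positive good vectors. A \emph{lifted simplex} is one
whose convex hull lies in $\mathcal{U}=\R_+^r\times\C^\times$, together with
a branch of $\log\sigma$ on the cone it generates. The group
\[\hat E=\{(\eps,l)\in E\times\C\mid e^l=\sigma(\eps)\}\]
acts freely on lifted simplices. It is the fundamental group of the
$(r+1)$-dimensional torus $\mathcal{U}/\R_+E$. We fix a basis
$\hat\eps_i=(\eps_i,l_i)$, $0\leq i\leq r$, with $\hat\eps_0=(1,2\pi i)$.

For $k=n$, let $\chi_c$ be the signed characteristic function of the upper
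closure of the cone:
\[\chi_c(\lambda)=\sign\det(c)\lim_{t\to+0}
\one_{\R_+v_1+\cdots+\R_+v_n}(\lambda-tu).\]
We have $\chi_{\eps c}(\eps\lambda)=\chi_c(\lambda)$. The signed
characteristic functions of the $n+1$ cones obtained from $n+1$ vectors in an
open half space have alternating sum zero at generic points
\cite[Proposition 5.2]{Yamamoto}. By Lemma \ref{lem:wall} this gives
\begin{equation}\label{eq:cocycle}
\chi_{\partial c'}=0\ \text{ on $K$, for every simplex $c'$ with $n+1$
vertices.}
\end{equation}
Here and below, functions of simplices are extended linearly. We put
\[\zeta_j(s,c)=\sum_{\lambda}\chi_c(\lambda)f(\lambda)(\lambda^{(j)})^{-s},
\qquad
\zeta_\sigma(s,c)=\sum_{\lambda}\chi_c(\lambda)f(\lambda)\sigma(\lambda)^{-s},\]
the second for lifted $c$. These are finite sums of Barnes' $n$-ple zeta
functions, so their derivatives at $0$ are sums of logarithms of $n$-ple gamma
values. We add $f$ to the notation when it varies, and write
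$f_z=f(z+\cdot)$.

\begin{prop}\label{prop:log}
\textup{(i)} The functions $\zeta_j(s,c)$ and $\zeta_\sigma(s,c)$ are entire,
and have a common value $q(c)\in\Q$ at $s=0$. For lifted $c$, the series
$\sum\chi_c(\lambda)f(\lambda)N(\lambda)^{-s}$ is also entire, with derivative
$\sum_j\zeta_j'(0,c)+2\re\zeta'_\sigma(0,c)$ at $s=0$.

\textup{(ii)} To each lifted simplex $c$ with $k$ vertices one can attach a
current $\Lg(c)$ of dimension $k$ on $T$, without constant term and supported
on walls if $k<n$, such that
\[\Lg\bigl((\eps,l)c\bigr)=\eps\bigl(\Lg(c)+l\br{c}\bigr).\]
If $k\geq2$, then $\partial\Lg(c)-\Lg(\partial c)$ is divisible by $dw$.

\textup{(iii)} If $k=n$, then $\Lg(c)$ and $\br{c}$ are given by functions as
in condition \textup{2} of Proposition \textup{\ref{prop:eval}}. Their values
at $z^+$, for $z\in K$, are $-\zeta_\sigma'(0,c;f_z)$ and $q(c;f_z)$
respectively.
\end{prop}
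\begin{proof}
Write $f=\nabla f'$ with $\nabla=\prod_i(1-\theta_{v_i})^N$, as in Lemma
\ref{lem:rational}. Let $\varphi$ be $\log\sigma$, or a product of complex
powers of embeddings which do not vanish on the convex hull of $c$.
Let $\mathcal{K}(c,\varphi)$ be the image of
$(-1)^k\varphi(\sum x_iv_i)[\R_+^k]$ under $x\mapsto-\sum x_iv_i$.
At a distant point of the cone some $x_i$ is comparable to $\abs{x}$, and the
$N$-th difference in that variable does not meet the boundary. Hence
$\nabla\mathcal{K}(c,\varphi)$ has density $O(\abs{x}^{C-N})$, where $C$ is
locally uniform in the exponents.

The same estimate holds with the boundary convention of $\chi_c$. So summation
by parts continues $\sum\chi_cf\varphi$ holomorphically in all the exponents
jointly. At the origin it becomes a finite sum of rational numbers.
Part (i) follows by restriction to lines and the chain rule.

For $N$ large, $\nabla\mathcal{K}(c,\log\sigma)$ has finite mass, and so has
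its boundary if $k\geq2$. We push it forward to $T$ and convolve it with
$\delta_{f'}$ to define $\Lg(c)$. The result is unchanged if further factors
$1-\theta_v$ of the same kind are added to $\nabla$, so it is independent of
$\nabla$. By the proof of Lemma \ref{lem:rational}, the same operation applied
to $\mathcal{K}(c,1)$ gives $\br{c}$. This proves the transformation rule.
By Stokes' formula,
$\partial\mathcal{K}(c,\log\sigma)-\mathcal{K}(\partial c,\log\sigma)$ is a
multiple of $dw/w$. This proves (ii).

If $k=n$ and $y$ is off the walls, summation by parts shows that $\br{c}$ and
$-\Lg(c)$ at $y$ are the value and the derivative at $s=0$ of
\[\sign\det(c)\sum_{\lambda\in y+\sum\R_+v_i}f(\lambda)\,\sigma(\lambda-y)^{-s}.\]
Locally in $y$ the range of summation is constant. Taking $y=z+tu$ proves
(iii).
\end{proof}

\subsection{Definition of $\XB(f)$}
\begin{defn}
A \emph{Shintani cycle} is a finite integral combination $\Phi$ of lifted
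simplices with $n$ vertices, whose boundary vanishes modulo $\hat E$, and
which represents the fundamental class of $\mathcal{U}/\R_+E$ for the
orientation given by $V$.
\end{defn}

For example, take an $E$-invariant decomposition of $\mathcal{U}$ into a
rational simplicial fan (cf.\ \cite{Shintani}) with good rays. Its positively
oriented $n$-dimensional cones modulo $E$, with any branches of $\log\sigma$,
form a Shintani cycle.

Let $\mathcal{S}$ and $\hat{\mathcal{S}}$ be the complexes of rational
combinations of simplices and of lifted simplices, graded by the number of
vertices. They consist of free modules over $\Q[E]$ and $\Q[\hat E]$.
Moreover $\mathcal{S}$ is a resolution of $\Q$ shifted by one, since every
tuple is allowed. Let $\mathcal{P}$ be the complex of rational polyhedral
chains in $B$, regarded as currents. It is a resolution of $\Q$ concentrated
in degrees $0,\ldots,r$.

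The augmentation of $\mathcal{P}$ gives a surjective quasi-isomorphism
$(\mathcal{P}\otimes\hat{\mathcal{S}})_{\hat E}\to\hat{\mathcal{S}}_{\hat E}$.
Hence $\Phi$ is the image of an element
$A\in\mathcal{P}\otimes\hat{\mathcal{S}}$ of degree $n$ with
\begin{equation}\label{eq:A}
\partial A=\sum_{i=0}^r(\hat\eps_i-1)\rho_i
\end{equation}
for some $\rho_i$. Let a bar denote the map which forgets the branch. Since
$H_n((\mathcal{P}\otimes\mathcal{S})_E)=H_{r+1}(E,\Q)=0$, we can write
\begin{equation}\label{eq:Psi}
\bar A=\partial A'+\sum_{i=1}^r(\eps_i-1)\Psi_i.
\end{equation}
Let $\Psi_i^0\in\mathcal{S}$ be the augmentation of $\Psi_i$, and put
$q_i=q(\Psi_i^0)$.

\begin{lem}\label{lem:unit}
We have $q(\Phi)=0$. There is a unique $\eta\in E\otimes\Q$ such that
\[\zeta_j'(0,\Phi)=\log\eta^{(j)}\qquad(j=1,\ldots,r),\]
namely $\eta=\prod_{i\geq1}\eps_i^{-q_i}$.
\end{lem}
\begin{proof}
We telescope as in \cite[Section 5]{Yamamoto}. The augmentation of
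\eqref{eq:Psi} and the relation \eqref{eq:cocycle} give
\[\zeta_j(s,\Phi)=\sum_{i=1}^r\bigl((\eps_i^{(j)})^{-s}-1\bigr)
\zeta_j(s,\Psi_i^0).\]
Now use Proposition \ref{prop:log}(i). Uniqueness follows from Dirichlet's
unit theorem.
\end{proof}

We define
\[\XB(f)=\zeta'_\sigma(0,\Phi)-\log\sigma(\eta)\ \in\ \C/2\pi i\Q.\]
Since $\Phi$ has degree one, $\sum_{\eps\in E}\chi_{\eps\Phi}=1$ on $K_+$.
As $\eta$ has norm one, Proposition \ref{prop:log}(i) gives
\begin{equation}\label{eq:real}
2\re\XB(f)=\zeta'(0,f).
\end{equation}
So $\XB(f)$ does refine the quantity in Stark's conjecture.

\subsection{Comparison with the period}
\begin{thm}\label{thm:Bar}
For every Shintani cycle we have $\XB(f)\doteq P(f)$.
\end{thm}
\begin{proof}
Extend $\br{\ }$ and $\Lg$ to the tensor products by
$x\otimes c\mapsto x\times\br{c}$ and $x\otimes c\mapsto x\times\Lg(c)$.
The first map factors through the coinvariants. It commutes with $\partial$
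except on terms with one vertex, where the extra term
$\pm x\times\delta_f$ appears. Elements of degree $n$ have no terms with one
vertex, because $\mathcal{P}$ vanishes in degree $r+1$. Hence Proposition
\ref{prop:log}(ii) and \eqref{eq:A} give, modulo horizontal currents,
\[\partial\Lg(A)\equiv2\pi i\br{\rho_0}+\sum_{i=1}^rl_i\br{\rho_i}.\]

In a free module over the group ring of a lattice with basis $(g_i)$, a
relation $\sum(g_i-1)x_i=0$ forces each $x_i$ to vanish in the coinvariants.
We apply this twice.

First, the boundary of \eqref{eq:Psi} shows that $\bar\rho_i=\partial\Psi_i$
in the coinvariants for $i\geq1$. Therefore
$\br{\rho_i}=\partial\br{\Psi_i}$.

Second, the boundary of \eqref{eq:A} shows that $\rho_0$ is a cycle in the
coinvariants. By \eqref{eq:A}, it represents up to sign the cap product of
$[A]$ with the coordinate $\hat\eps_0^*\in H^1(\hat E,\Q)$. Since $[A]$ maps to
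the fundamental class of $\hat E$, the image of $[\rho_0]$ in
$H_r(E,\Q)=H_r(B/E,\Q)$ is $\pm[B/E]$. That image is obtained by keeping the
terms with one vertex and forgetting the vertex. Thus
$\partial\br{\rho_0}=\pm D$.

By Lemma \ref{lem:rational}, $\br{\rho_0}$ is a rational chain. It is thin,
because its simplices have fewer than $n$ vertices. So Proposition
\ref{prop:eval} applies, with the appropriate sign, to
\[\beta=\pm\frac{1}{2\pi i}\Bigl(\Lg(A)-\sum_{i=1}^rl_i\br{\Psi_i}\Bigr).\]
By Proposition \ref{prop:log}(iii), we have $2\pi i\,g(z^+)=\mp H(f_z)$, where
\[H(h)=\zeta_\sigma'(0,\Phi;h)+\sum_{i=1}^rl_i\,q(\Psi_i^0;h).\]
By \eqref{eq:a}, $\sum_zf_z=f(a\,\cdot)$. Replacing $f$ by $f(a\,\cdot)$
multiplies each cone zeta function by $a^s$, and $q(\Phi)=0$. Hence
$\sum_zH(f_z)=H(f)$, and so $P(f)\doteq H(f)$. Finally $H(f)=\XB(f)$ by
Lemma \ref{lem:unit}.
\end{proof}

\section{Hilbert Eisenstein series}
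In this last section $K$ is a quadratic extension of a totally real field $F$
of degree $m=n/2\geq2$. We number the places of $F$ so that $\sigma$ lies
above the first.

\subsection{Definition of $\XE(f)$}
Let $\Half$ be the upper half plane. Choose $\tau\in K$ with
$\sigma(\tau)\in\Half$, and identify $(x,x')\in F^2$ with $x-x'\tau\in K$.
Then $V=\bigoplus_{j=1}^mV_j$ with $V_j=\R^2$, and $K^\times\subset GL_2(F)$.
We write $(c_j,d_j)$ for the restriction of $\xi$ to $V_j$. For
$z\in\Half^m$ we put
\[Q_j=\frac{\abs{c_jz_j+d_j}^2}{\im z_j},\qquad
\varphi_j=\frac{dz_j}{(c_jz_j+d_j)^2}.\]

Let $\Gamma\subset SL_2(F)$ be a torsion-free congruence subgroup preserving
$L$ and $f$. Put $U=E\cap F$ and $U_1=E\cap\Gamma$; both have rank $m-1$.
Passing to a subgroup of $E$, and summing the translates of the cycles,
multiplies $\XG$ and $\XB$ by the index. So we may and do assume that
$E=U\times U_1$.

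The Eisenstein form of weight two attached to $f$ is
\begin{equation}\label{eq:Omega}
\Omega_f=\frac{1}{(2\pi i)^n\covol(L)}
\sum_{\xi\in(L^*\setminus0)/U}\hat f(\xi)\,
\frac{\varphi_1\wedge\re\varphi_2\wedge\cdots\wedge\re\varphi_m}
{(Q_1\cdots Q_m)^{s}}\Bigg|_{s=0},
\end{equation}
where the value at $s=0$ is taken by analytic continuation. It is an $m$-form
on $\Gamma\backslash\Half^m$, and does not depend on $L$.

For $j\geq2$, let $\Upsilon_j\subset\Half$ be the geodesic joining the two
real conjugates of $\tau$ above the $j$-th place. Put
$\Upsilon=\{\sigma(\tau)\}\times\Upsilon_2\times\cdots\times\Upsilon_m$ and
orient it. Then $\Upsilon/U_1$ is a compact $(m-1)$-cycle in
$\Gamma\backslash\Half^m$. In degrees strictly between $0$ and $m$, the
complex cohomology of $\Gamma\backslash\Half^m$ is spanned by products of the
invariant area forms of the factors \cite[Chapter III, \S6]{Freitag}.
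These vanish on $\Upsilon$. Hence $\Upsilon/U_1=\partial C_\tau$ for a
rational chain $C_\tau$, and we put
\[\XE(f)=2\pi i\int_{C_\tau}\Omega_f.\]

\subsection{Comparison with the period}
Let $\mathcal{A}=\{t\in\R_+^m\mid t_1\cdots t_m=1\}$, on which $\eps\in U$
acts through multiplication by $\eps^2$. We apply \ref{subsec:Eisform} to
$Y=\Half^m\times\mathcal{A}$ and $G=\Gamma\times U$, with the gauge
$\gv=\sum_jt_jQ_jp_j$, where
\[p_1=\frac{(z_1,1)}{c_1z_1+d_1}\in V_{1,\C},\qquad
p_j=\re\frac{(z_j,1)}{c_jz_j+d_j}\in V_j\quad(j\geq2).\]
It is $\R$-linear in $\xi$ and equivariant, and $Q=\sum_jt_jQ_j$.

The subspace $\Upsilon\times\mathcal{A}$ is $E$-equivariantly diffeomorphic to
$B$. On it the gauge takes values in $\ker\sigma$, because $\sigma$ kills
$(\sigma(\tau),1)\in V_{1,\C}$ and $V_2,\ldots,V_m$. We use this restriction
to define $P(f)$. Recall that Theorems \ref{thm:ell} and \ref{thm:Bar} hold
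for every gauge with values in $\ker\sigma$.

\begin{prop}\label{prop:fibre}
The integral along $\mathcal{A}/U$ of the restriction of $\omega$ to the zero
section of $M_Y$ is $\pm\Omega_f$.
\end{prop}
\begin{proof}
Only the term $k=n-1$ of \eqref{eq:omega} survives on the zero section. It
equals $\pm(n-1)!\,(2\pi iQ)^{-n}\gv^*(\iota_{\mathrm{Eu}}\vol)$, where
$\mathrm{Eu}$ is the Euler vector field. Its part of top degree along
$\mathcal{A}$ is
\[\pm\frac{(n-1)!}{(2\pi iQ)^n\covol(L)}\,
\bigwedge_jQ_j^2\det(p_j,dp_j)\wedge d\mu,\qquad
d\mu=\iota_{\mathrm{Eu}}\bigwedge_j\frac{dt_j}{t_j}.\]
We have $\det(p_1,dp_1)=-\varphi_1$. On the affine line $\xi=1$ in $V_{j,\C}$,
the form $\det(p,dp)$ is translation invariant and defined over $\R$.
Hence $\det(p_j,dp_j)=-\re\varphi_j$ for $j\geq2$.

Now insert $Q^{-s}$ as in Proposition \ref{prop:omega}. For $\re s$ large,
the integral over $\mathcal{A}/U$ unfolds to a sum over $\xi$ modulo $U$ of
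integrals over $\mathcal{A}$. Polar coordinates on $\R_+^m$ give
\[\Gamma(n+s)\int_{\mathcal{A}}Q^{-n-s}d\mu
=\int_{\R_+^m}e^{-Q}\prod_jt_j^{2+s/m}\frac{dt_j}{t_j}
=\Gamma\Bigl(2+\frac sm\Bigr)^m\prod_jQ_j^{-2-s/m}.\]
We obtain the series in \eqref{eq:Omega} at $s/m$, multiplied by
$\pm(n-1)!\,\Gamma(2+s/m)^m/\Gamma(n+s)$. This factor is $\pm1$ at $s=0$.
\end{proof}

\begin{thm}\label{thm:Eis}
We have $\XE(f)\doteq P(f)$.
\end{thm}
\begin{proof}
Lift the chain $C_\tau\times\mathcal{A}/U$ to a chain $\tilde C$ in
$M_Y\setminus D_Y$, along the multisection $\sum_{z\in T[a]}[z]-a^n[0]$.
Since $[a]_*\omega=\omega$, Proposition \ref{prop:fibre} gives
\[\int_{\tilde C}\omega=\pm(1-a^n)\int_{C_\tau}\Omega_f.\]
Up to orientation, $\partial\tilde C$ is the image of $Z$ under the natural
map $M\to M_Y$. So $\tilde C$ differs from the image of the chain $C$ defining
$P(f)$ by a rational cycle in $M_Y\setminus D_Y$. The period of $\omega$ on
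this cycle is rational by Proposition \ref{prop:omega}.
\end{proof}

Theorems \ref{thm:ell}, \ref{thm:Bar} and \ref{thm:Eis} together prove
\eqref{eq:Main1}. By \eqref{eq:real}, the real part of the common value is
$\pm\frac12\zeta'(0,f)$ whenever a Shintani cycle exists for $f$.

\subsection{The case of level one}\label{subsec:levelone}
As in \cite{CD}, assume that $F$ has narrow class number one. Let
$\Lambda=O_F+O_F\tau$, and let $U$ be the full group of totally positive units
of $F$. By Hecke's summation, \eqref{eq:Omega} also defines a closed form
$\Omega_\Lambda$ for $f=\one_\Lambda$ \cite[Chapter III, \S4]{Freitag}.
Its holomorphic component is
$2^{1-m}d_F^{-1/2}E_2(z)\,dz_1\wedge\cdots\wedge dz_m$, where $d_F$ is the
discriminant and $E_2$ is the Eisenstein series of weight two for $SL_2(O_F)$
with constant term $\zeta_F(-1)$. The other components are its partial complex
conjugates in $z_2,\ldots,z_m$.

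Put $\Omega^+_\Lambda=\Omega_\Lambda+\Omega_0$. Here $\Omega_0=0$ if $m\geq3$.
If $m=2$, it is the constant multiple of the area form of the second factor
which makes the periods of $\Omega_\Lambda^+$ rational. Up to a nonzero
rational factor and a power of $2\pi i$, this is the form integrated by
Charollois and Darmon, and the rationality of its periods is proved in
\cite{CD}. In the same normalization, their invariant is
\[J(\tau)=\int_{C_\tau}\Omega^+_\Lambda\ \in\ \C/\Q.\]

Take $U_1$ inside a torsion-free congruence subgroup of $SL_2(O_F)$, and put
$E=U\times U_1$. Fix cycles $\Sigma$ and $\Phi$ for $E$ which satisfy all the
conditions of Sections 3 and 4 except possibly goodness. By Chebotarev's
theorem, there are elements $\varpi\in K$ with $\varpi\Lambda\subset\Lambda$
and $N(\varpi)=-\ell$ for infinitely many primes $\ell$.

\begin{thm}\label{thm:CD}
Let $\varpi$ be such an element with $\ell$ sufficiently large, and put
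\[f=\one_\Lambda-(\ell+1)\one_{\varpi\Lambda}+\ell\,\one_{\varpi^2\Lambda}.\]
Then $\XG(f)$ and $\XB(f)$ are defined, and
\[2(\ell+1)\cdot2\pi i\,J(\tau)\doteq\XG(f)\doteq\XB(f).\]
\end{thm}
\begin{proof}
Clearly $f(0)=0$. Scale the finitely many vectors $v$ that are required to be
good so that they lie in $\Lambda$. For $\ell$ large, $\ell$ is unramified in
$K$, and $v\in\Lambda\setminus\varpi\Lambda$ and
$\ell v\in\varpi\Lambda\setminus\varpi^2\Lambda$. So $v$ is good for both
$\one_\Lambda-\ell\,\one_{\varpi\Lambda}$ and
$\one_{\varpi\Lambda}-\ell\,\one_{\varpi^2\Lambda}$, hence for their
difference $f$. By \eqref{eq:Main1}, it remains to compute $\XE(f)$.

Let $\varpi\in GL_2(F)$ act on $\Half^m$ by M\"obius transformations, preceded
by complex conjugation at the places where its determinant is negative.
The first place is not among these. The map commutes with $U_1$, and it moves
each $\Upsilon_j$ by a translation along itself. So it preserves the oriented
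cycle $\Upsilon/U_1$.

In \eqref{eq:Omega}, pulling back by $\varpi$ multiplies the $j$-th factor by
the $j$-th conjugate of $\det\varpi$, while
$\covol(\varpi L)=\abs{N(\varpi)}\covol(L)$. Since $N(\varpi)<0$, we get
$\varpi^*\Omega_{\varpi^{k+1}\Lambda}=-\Omega_{\varpi^k\Lambda}$. We also have
$\varpi^*\Omega_0=-\Omega_0$. Therefore, with $C_\tau$ chosen for a group
$\Gamma\supset U_1$ which preserves the three lattices,
\[\int_{C_\tau}(\Omega_{\varpi^k\Lambda}+\Omega_0)
=(-1)^k\int_{\varpi^{-k}C_\tau}\Omega_\Lambda^+
\equiv(-1)^kJ(\tau)\pmod{\Q}\]
for $k=0,1,2$. Combine these with the coefficients $1,-(\ell+1),\ell$.
The form $\Omega_0$ drops out, and we obtain
$\int_{C_\tau}\Omega_f\equiv2(\ell+1)J(\tau)$.
\end{proof}

\end{document}
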